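# Isomorphism of prefix-recognizable structures is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that isomorphism is decidable for prefix-recognizable graphs, and more generally for relational structures of any finite signature that are MSO-interpretable in the infinite binary tree. This includes all unary automatic structures. We show more: the labelled binary trees that present a given such structure form an effectively regular tree language. The main tool is a tree decomposition that is compatible with all cuts of low rank at once.

## 1. Introduction

Signatures are finite and relational, and structures are countable. Let $\Delta=(\{0,1\}^*,s_0,s_1)$ be the infinite binary tree, and let $u\Delta$ be the set of words with prefix $u$.

An *interpretation* $\mathcal J$ consists of a monadic second-order (MSO) formula defining a domain and one MSO formula for each relation. The formulas may use set parameters $\bar P$. A nonempty structure is *tree-interpretable* if it is isomorphic to $\mathcal J(\Delta)$ for a parameter-free $\mathcal J$. The tree-interpretable graphs are, effectively, Caucal's prefix-recognizable graphs, also called VR-equational graphs [Ca, Bl1].

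### Previous results

Isomorphism was known to be decidable for these subclasses:

- HR-equational graphs, which include pushdown graphs (Courcelle [Co1]);
- regular words (Thomas [Th]; in polynomial time, Lohrey and Mathissen [LoM]);
- regular join-trees and order-theoretic trees (Courcelle [Co2, Co3]);
- unary automatic equivalence relations, linear orders and trees (Liu and Minnes [LiM]).

Blumensath [Bl2] proved that every tree-interpretable structure is finitely axiomatizable in guarded second-order logic with cardinality quantifiers. This gives no algorithm, since that logic is undecidable already on the infinite clique. The isomorphism problem for prefix-recognizable graphs is recorded as open in, for example, [KLL1].

### New results

**Theorem 1.** Given a tree-interpretable structure $A$ and an interpretation $\mathcal J$ with parameters $\bar P$, one can compute an MSO formula $\theta(\bar P)$ such that, for all values of $\bar P$,
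$$\Delta\models\theta(\bar P)\iff \mathcal J(\Delta,\bar P)\cong A .$$

**Corollary 2.**

1. Isomorphism of tree-interpretable structures is decidable. In particular, it is decidable for prefix-recognizable graphs and for unary automatic structures.
2. It is decidable whether a given graph in the Caucal hierarchy is isomorphic to a given prefix-recognizable graph.
3. In a structure $\mathcal J(\Delta)$, the automorphism orbit of each tuple is effectively MSO-definable in $\Delta$. If two such structures are isomorphic, one can find a computable isomorphism between them.

The prefix-recognizable graphs form the first level of the Caucal hierarchy. In part 2 one cannot take both graphs from the second level. That level contains the algebraic linear orders, whose isomorphism problem is $\Sigma^1_1$-complete [KLL2].

### Method and credit

Cain and Ruškuc [CR] draw a unary automatic structure on a strip of columns. Pumping shows that the structure is propagated from a finite seed. They show that derived relations, such as reachability, fit a diagram of the same kind, and use this to classify structures. Lemma 9 is a similar propagation statement, with a tree in place of the strip.

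The obstacle to deciding isomorphism is that a seed depends on the diagram, and an isomorphism need not respect diagrams. We therefore construct a new tree on the elements of $A$ in which every low-rank cut of $A$ is simple (Section 3). This tree can be defined inside every presentation of $A$ of a given width (Section 4), and it can be chosen to have a finite description (Sections 5 and 6).

The comparison of structures through their low-rank cuts is due to Bojańczyk and Ohlmann [BO], who prove finite analogues of Lemma 3 and Proposition 6. For finite graphs, decompositions produced by MSO transductions were obtained for bounded treewidth [BP], bounded linear cliquewidth [BGP], and recently bounded cliquewidth [Si]. We do not use these theorems. Our Theorem 5 asks for less than a transduction, but covers infinite structures of every arity. It uses the lattice of minimum cuts [PQ] under all boundary conditions, as in mimicking networks [HKNR].

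### Standard tools

The MSO theory of $\Delta$ is decidable, and finiteness of sets is MSO-definable in $\Delta$. The subsets definable without parameters are the regular languages. If $\Delta\models\exists\bar Z\,\varphi(\bar Z)$, then regular witnesses can be computed; this is Rabin's basis theorem [Ra1, Ra2].

We also use the composition theorem [Sh]. The MSO type of quantifier rank $q$ of a disjoint union, with an assignment of variables, is determined by the corresponding types of the two summands. The number of types has a computable bound.

Throughout, *bounded* means bounded by a number computable from the signature and the numerical data of the statement being proved. A *fixed formula* is one computable from the same data.

## 2. Ranks of cuts

Let $A$ be a $\sigma$-structure on $V$, let $R$ be one of its relations, of arity $r$, and let $X\subseteq V$. A *partial tuple over $X$* is a map $a:I\to X$ with $I\subseteq[r]$.

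Let $R[I,X]$ be the $0/1$ matrix whose rows are the maps $a:I\to X$ and whose columns are the maps $b:[r]\setminus I\to V\setminus X$. Its entry $R(a\cup b)$ says whether $a\cup b\in R$. Put
$$\rho_A(X)=\max_{R,I}\ \operatorname{rank}_{\mathbb Q}R[I,X]\ \in\mathbb N\cup\{\infty\}.$$
This is invariant under complementing $X$, and is at most $1$ on singletons.

Fix $R$. Two partial tuples over $X$ are equivalent if they have the same domain $I$ and the same row in $R[I,X]$. The classes are the *$X$-states*, and $\mathrm{St}(X)$ is the set of them. A $0/1$ matrix of rank $n$ has at most $2^n$ distinct rows, so $|\mathrm{St}(X)|\le 2^{r+\rho_A(X)}$.

An inclusion $X\subseteq X'$ induces a natural map $\mathrm{St}(X)\to\mathrm{St}(X')$. Replacing one part at a time also gives:

> **(S)** Let $X,X'$ be disjoint, and let $a,a'$ be partial tuples over them with disjoint domains. The $(X\cup X')$-state of $a\cup a'$ is determined by the $X$-state of $a$ and the $X'$-state of $a'$.

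An assignment of MSO variables has a *half in $X$*. It consists of the element variables whose values lie in $X$, with those values, and the intersections of the set variables with $X$.

**Lemma 3.** Given an MSO formula $\psi$ and $n$, one can compute $N$ with the following property. If $\rho_A(X)\le n$, the halves in $X$ fall into at most $N$ classes, and replacing a half by another in its class never changes the truth of $\psi$.

In particular, a relation defined by $\psi$, with arbitrary set parameters, has rank at most $N$ across $X$.

*Proof.* Expand the substructures on $X$ and on $V\setminus X$ by predicates for their states, for all relations. The new signature can be taken to depend only on $\sigma$ and $n$. Whether $a\cup b\in R$ depends only on the states of $a$ and $b$. So $A$ is defined by quantifier-free formulas in the disjoint union of the two expansions. Apply the composition theorem at the quantifier rank of $\psi$. ∎

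For graphs, cut-rank is submodular. We need a submodular substitute for $\rho_A$ in every arity, and we obtain it from a Hessian.

**Proposition 4.** Every $\sigma$-structure $A$ has a function $\kappa:2^V\to\mathbb N\cup\{\infty\}$ such that:

1. $\kappa(\emptyset)=0$, $\kappa(X)=\kappa(V\setminus X)$, and $\kappa(X\cap Y)+\kappa(X\cup Y)\le\kappa(X)+\kappa(Y)$.
2. For each $e$, the condition $\kappa(X)\le e$ is expressed by a formula computable from $\sigma$ and $e$. It is preserved by directed unions and directed intersections.
3. Each of $\kappa$ and $\rho_A$ is bounded by a computable function of the other, depending only on $\sigma$.

*Proof.* Let $d$ be the maximum arity. Give each $v\in V$ an indeterminate $t_{R,i,v}$ for every relation $R$ and position $i$. For finite $F\subseteq V$, put
$$p_F=\sum_R\ \sum_{(v_1,\dots,v_r)\in R\cap F^r}t_{R,1,v_1}\cdots t_{R,r,v_r}.$$
Write $x$ for the indeterminates of $F\cap X$ and $y$ for those of $F\setminus X$. Let $\kappa_F(X)$ be the rank of the matrix $(\partial^2p_F/\partial x_i\partial y_j)$ over the field of rational functions. Setting indeterminates to zero shows that $\kappa_F(X)$ is nondecreasing in $F$. Define $\kappa(X)=\sup_F\kappa_F(X)$.

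(1) The Hessian $H$ of $p_F$ is symmetric. Every matrix satisfies
$$\operatorname{rk}H[A_1,B_1]+\operatorname{rk}H[A_2,B_2]\ge \operatorname{rk}H[A_1\cup A_2,B_1\cap B_2]+\operatorname{rk}H[A_1\cap A_2,B_1\cup B_2]$$
(see [OS]). This proves (1) for $\kappa_F$, and hence for the directed supremum $\kappa$.

(2) A nonzero $e\times e$ minor of $H$ contains a monomial of degree at most $ed$. The minor stays nonzero if we keep only the elements that own its rows, its columns, or a variable of that monomial. Thus $\kappa(X)\ge e$ if and only if $\kappa_F(X)\ge e$ for some $F$ with $|F|\le e(d+2)$. This is an existential first-order condition on $(A,X)$, and both assertions follow.

(3) We use the following fact.

*If a polynomial map $f$ between real vector spaces has degree at most $d$, and its Jacobian has rank at most $e$ everywhere, then its image spans a space of dimension at most $\binom{e+d}{d}$.*

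To prove it, take a point where the Jacobian has its maximum rank $e'\le e$. Take an $e'$-dimensional affine subspace $L$ through this point, complementary to the kernel. By the constant rank theorem, $f$ maps a neighbourhood of the point into $f(L)$. If a linear form $\lambda$ vanishes on $f(L)$, then the polynomial $\lambda\circ f$ vanishes on an open set, hence identically. So $f(L)$ spans the same space as the whole image. Finally, $f|_L$ involves at most $\binom{e+d}{d}$ monomials. This proves the fact.

Let $C$ be the coefficient matrix of $p_F$, with rows indexed by monomials in $x$ and columns by monomials in $y$. Put $s=\operatorname{rk}C$ and $\rho_F=\rho_{A[F]}(X\cap F)$. The matrices defining $\rho_F$ are submatrices of $C$, and each nonzero entry of $C$ lies in exactly one of them. Hence
$$\rho_F\le s\le|\sigma|2^d\rho_F.$$
Since $p_F$ is a sum of $s$ products $a(x)b(y)$, we also have $\kappa_F(X)\le s$.

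Conversely, let $e=\kappa_F(X)$. For fixed real $x$, apply the fact to $y\mapsto\nabla_xp_F(x,y)$. It shows that the polynomials $\partial_{x_i}p_F(x,\cdot)$ span a space of dimension at most $e_1=\binom{e+d}{d}$. So the map $x\mapsto p_F(x,\cdot)$ has Jacobian rank at most $e_1$ everywhere. Its image spans the row space of $C$, and a second application gives $s\le\binom{e_1+d}{d}$. Take suprema over $F$. ∎

By (1), the values of $\kappa$ on $X\cup Y$, $X\cap Y$ and $X\setminus Y$ are at most $\kappa(X)+\kappa(Y)$. By (3), Lemma 3 also applies to cuts with bounded $\kappa$.

## 3. One tree for all low-rank cuts

An *arranged tree* is a structure $T=(V,E,\sqsubseteq)$ of the following kind. The relation $E$ is the parent relation of a rooted tree in which every node has finite depth. The relation $\sqsubseteq$ consists of one total preorder on the children of each node, together with the pair (root, root). Its equivalence classes are the *tie classes*. A node may have infinitely many children, and their order may be dense.

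The *cone* $V_v$ consists of $v$ and its descendants. An *initial set* is a union $\bigcup_{c\in C}V_c$, where $C$ is a set of children of one node such that $c'\sqsubset c\in C$ implies $c'\in C$. Here $\sqsubset$ is the strict order, so $C$ may contain an arbitrary part of its last tie class.

**Theorem 5.** Given $\sigma$ and $k\ge1$, one can compute $n$ with the following property. Let $A$ be a $\sigma$-structure on a nonempty set $V\subseteq\{0,1\}^*$, with $\rho_A(V\cap u\Delta)\le k$ for all $u$. Then there is an arranged tree $T$ on $V$ such that:

- **(a)** $\rho_A(S)\le n$ for every initial set $S$ of $T$;
- **(b)** $\rho_T(Y)\le n$ for every $Y\subseteq V$ with $\rho_A(Y)\le k$.

The presenting tree need not satisfy (b). In an edgeless graph, for example, every cut has rank zero.

*Proof.* Compute $\ell\ge1$ such that $\rho_A(Y)\le k$ implies $\kappa(Y)\le\ell$. In particular, singletons and the sets $V\cap u\Delta$ have $\kappa\le\ell$.

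**Step 1. Every set $X$ with $\kappa(X)=a<\infty$ has a partition into at most $2^a$ sets with $\kappa\le5\ell$.**

This is a variant of the splitting step in [OS]. It suffices to split $X$ into two sets with $\kappa<a$ whenever $a>5\ell$.

Let $U=V\cap u\Delta$ and $U'=V\setminus U$. Apply submodularity to $(X,U)$ and to $(X,U')$, and use $\kappa(X\cup U)+\kappa(X\cup U')\ge a$. This gives
$$\kappa(X\cap u\Delta)+\kappa(X\setminus u\Delta)\le a+2\ell. \tag{1}$$
Put $g(u)=\kappa(X\cap u\Delta)$. If $2\ell<g(u)<a$ for some $u$, we are done by (1).

Suppose there is no such $u$. If $g(u)\ge a$, then $g(u0)+g(u1)\ge a-\ell>4\ell$, so $g\ge a$ at a child of $u$. Since $g(\varepsilon)=a$, there is an infinite branch $u_0,u_1,\dots$ on which $g\ge a$. By (1), the sets $X\setminus u_i\Delta$ have $\kappa\le2\ell$. They increase to $X$, so $a\le2\ell$, a contradiction.

**Step 2. Minimum cuts.**

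Let $\kappa(X)\le5\ell$ and $W\subseteq V\setminus X$. Let $\mathcal M(X,W)$ consist of $\emptyset$, $X$, and all $S\subseteq X$ such that
$$\kappa(W\cup S)=\min_{S'\subseteq X}\kappa(W\cup S')\le\ell .$$
By submodularity and Proposition 4(2), this family is closed under arbitrary unions and intersections. Its members have $\kappa\le6\ell$, because $S=(W\cup S)\cap X$.

The condition $S\in\mathcal M(X,W)$ is a fixed formula in the sets $X$ and $W\cup S$. Apply Lemma 3 to $V\setminus X$. It shows that, as $W$ varies, at most $m$ distinct families occur, for a bounded $m\ge1$ independent of $X$. List them, with repetitions if necessary, as $\mathcal M_1(X),\dots,\mathcal M_m(X)$.

For one such family, define a preorder on $X$: put $x\preceq y$ if every member containing $y$ contains $x$. It is defined by a fixed formula with parameters $X,W$. By the closure properties, the members of the family are exactly the down-sets of $\preceq$.

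Call the equivalence classes of $\preceq$ *blocks*. A block is a difference of two down-sets, so it has $\kappa\le12\ell$.

**Step 3. A definable ordering of the blocks.**

*There is a total preorder $\trianglelefteq$ on $X$, defined in $A$ by a fixed formula with set parameters, such that elements of one block are tied and $x\prec y$ implies $x\vartriangleleft y$.*

Write ${\uparrow}x=\{y:x\prec y\}$. Suppose ${\uparrow}x_1,\dots,{\uparrow}x_p$ are pairwise incomparable under inclusion. Then $x_i\prec x_j$ never holds. So all the sets ${\uparrow}x_i$ avoid the down-set $D$ generated by $x_1,\dots,x_p$. They give $p$ distinct rows in the matrix of $\prec$ across $D$. Since $\kappa(D)\le6\ell$, Lemma 3 gives $p\le N$ for a bounded $N$.

By Dilworth's theorem, which holds for infinite posets of finite width [Di], the sets ${\uparrow}x$ are covered by $N$ chains. So $X$ has a partition $C_1,\dots,C_N$ such that, for each $i$, the sets ${\uparrow}x$ with $x\in C_i$ are nested.

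Put $D_i(y)=\{x\in C_i:x\prec y\}$. For fixed $i$ these sets are nested too. Indeed, if $x\in D_i(y)\setminus D_i(y')$ and $x'\in D_i(y')\setminus D_i(y)$, then ${\uparrow}x$ and ${\uparrow}x'$ are incomparable.

Define $\trianglelefteq$ by comparing the vectors $(D_1(y),\dots,D_N(y))$ lexicographically. Elements of one block have equal vectors. If $x\prec y$, then $D_i(x)\subseteq D_i(y)$ for all $i$, and the inclusion is strict when $x\in C_i$. The parameters are $X,W,C_1,\dots,C_N$.

**Step 4. The tree, and property (a).**

Fix an enumeration of $V$. We recursively produce nonempty sets $Z$, starting with $V$. The node belonging to $Z$ is its first element $z$. The set $Z^\circ=Z\setminus\{z\}$ is partitioned into the sets belonging to the children of $z$.

Along a chain of sets containing a given $v$, the first elements strictly increase. So $v$ becomes a node at finite depth. The result is a tree on $V$ with $V_z=Z$.

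Call a node *major* if its depth is divisible by $m+1$. We maintain that the cone $X$ of each major node has $\kappa(X)\le5\ell$. This holds at the root. Starting from such an $X$, the next $m+1$ levels are built as follows.

- At level $j=1,\dots,m$, partition each current $Z^\circ$ into its nonempty intersections with the blocks of $\mathcal M_j(X)$. Arrange these parts by the preorder of Step 3.
- At level $m+1$, partition each current $Z^\circ$ by Step 1, and tie all the parts.

Each $Z^\circ$ here is the intersection of $X$ with at most $m$ blocks, minus at most $m+1$ elements. Hence $\kappa(Z^\circ)\le w:=6\ell+13\ell m$.

An initial set at one of the first $m$ levels is the intersection of $Z^\circ$ with a down-set of $\preceq$. So it has $\kappa\le w+6\ell$. An initial set at the last level has $\kappa\le5\ell\cdot2^w$. This proves (a).

**Step 5. Property (b).**

Let $\rho_A(Y)\le k$, so that $\kappa(Y)\le\ell$. Call a node:

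- *mixed* if its cone meets both $Y$ and $V\setminus Y$;
- a *switch* if it has a child on the other side of this cut;
- *critical* if it is a switch or has at least two mixed children.

Critical nodes and their ancestors are mixed. We shall bound the number of critical nodes.

*Each node has at most $b$ mixed children, with $b$ bounded.* At level $m+1$ there are at most $2^w$ children. At the other levels, $p$ mixed children lie in $p$ distinct blocks that meet both sides of the cut. They give a $p\times p$ identity submatrix, across $Y$, of the relation "same block". Lemma 3 bounds $p$.

*Each path from the root contains at most $h=(3\ell+3)(m+1)$ critical nodes.* Define
$$\mu(v)=\min\{\kappa(Y'):Y'\setminus V_v=Y\setminus V_v\}.$$
This takes values in $\{0,\dots,\ell\}$ and is nondecreasing away from the root. Let $u_0,\dots,u_t$ be the major nodes on a finite path from the root. We claim that, for $1\le i\le t-2$,
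$$\mu(u_{i-1})=\mu(u_{i+2})\ \Longrightarrow\ V_{u_i}\setminus V_{u_{i+2}}\text{ lies on one side of }Y. \tag{2}$$

Take $Y'$ attaining $\mu(u_{i+2})$. By the hypothesis, it also attains $\mu(u_{i-1})$. With $X=V_{u_{i-1}}$, this gives $Y'\cap X\in\mathcal M(X,Y\setminus X)$. So $Y'\cap X$ is a union of blocks of that family. By construction, $V_{u_i}$ lies within one block of every $\mathcal M_j(X)$, hence on one side of $Y'$. Since $Y$ and $Y'$ agree outside $V_{u_{i+2}}$, claim (2) follows.

Cut the path into segments, the $i$-th running from $u_i$ to just before $u_{i+1}$, or to the end of the path. Suppose the conclusion of (2) holds and $s$ is in segment $i$. Then $V_{u_i}\setminus V_{u_{i+2}}$ contains $s$, all its children, and the cones of all its children off the path. So $s$ is not critical.

The hypothesis of (2) fails for at most $3\ell$ indices, and the indices $0,t-1,t$ were excluded. Each segment has at most $m+1$ nodes. This gives the bound $h$.

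Now suppose a cone contains a critical node. It contains a unique topmost one, because a noncritical node has at most one mixed child. All its other critical nodes lie in the cones of that node's mixed children. Induction on $h$ bounds the total number of critical nodes by $1+b+\dots+b^{h-1}$. In particular, the number of switches is bounded.

Every $E$-pair crossing the cut has a switch as its parent. So $E$ has bounded rank across $Y$.

Every $\sqsubseteq$-pair crossing the cut consists of two children of a switch. For each switch, the preorder on its children is defined in $A$ by a fixed formula with set parameters: those of Step 3, if needed, and the set of children. By Lemma 3 it has bounded rank across $Y$. Summing over the switches bounds the rank of $\sqsubseteq$. ∎

## 4. Recovering a structure from an arranged tree

**Proposition 6.** Given $\sigma$ and $n$, one can compute an interpretation $\Phi_{\sigma,n}$ with the following property. Let $T$ be an arranged tree and $A$ a $\sigma$-structure on the same set. If $\rho_A\le n$ on all initial sets of $T$, then $A=\Phi_{\sigma,n}(T,\bar Q)$ for some set parameters $\bar Q$.

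The interpretation will compute states from the bottom up. We need one lemma for moving along a linear order and one for tie classes. The first is related to Colcombet's compaction of additive labellings [Cl]. Its proof uses a partition into lines, as in [Co2].

**Lemma 7.** For each $N$ there are fixed MSO formulas $\tau_{ij}(c,c')$ with set parameters such that the following holds. Let $L$ be a countable linear order. Let $Q_c\subseteq[N]$ for $c\in L$, and let $f_{cc'}:Q_c\to Q_{c'}$ for $c\le c'$ satisfy
$$f_{cc}=\mathrm{id},\qquad f_{c'c''}\circ f_{cc'}=f_{cc''}.$$
Then, for suitable parameters, $\tau_{ij}(c,c')$ defines the condition $f_{cc'}(i)=j$ in $L$.

*Proof.* A *point* is a pair $(c,i)$ with $i\in Q_c$. Its *trajectory* is $\{(c',f_{cc'}(i)):c'\ge c\}$. Two trajectories that meet coincide from then on.

Enumerate the trajectories as $P_1,P_2,\dots$. The nonempty sets $\Lambda_a=P_a\setminus\bigcup_{b<a}P_b$ are called *lines*. They partition the points. Each is an initial segment of its trajectory, so it projects to an interval of $L$ with a least element.

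Each $c$ lies in at most $N$ of these intervals. Colour the lines with $N$ colours so that lines of the same colour have disjoint intervals. For finitely many lines this is done greedily, in order of least elements. The general case follows by compactness.

Suppose a line $\Lambda_a$ is not all of $P_a$. The remainder $P_a\setminus\Lambda_a$ is covered by finitely many earlier lines, each meeting it in a convex set. Call the line that meets it first the *successor* of $\Lambda_a$. Its interval contains a nonempty initial segment of the part of $L$ above the interval of $\Lambda_a$. No other line of its colour has this property.

For each $c$ and each colour, let the parameters record whether a line of that colour lies over $c$. If so, they also record whether it starts at $c$, its point over $c$, and the colour of its successor, if any.

Elements $c\le c'$ lie under the same line of a given colour exactly when that colour covers $[c,c']$ and has no start in $(c,c']$. So lines can be named by their start and colour, and the successor relation is definable.

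To find $f_{cc'}(i)$, begin with the line containing $(c,i)$. Pass to its successor as long as the current interval lies entirely below $c'$. Throughout, the current line starts at or before $c'$, and its trajectory contains $(c',f_{cc'}(i))$. The indices decrease, so the process stops at a line lying over $c'$. Its point there is the answer. This process is MSO-definable, since reachability is. ∎

**Lemma 8.** Let $R$ be an $r$-ary relation on $V$. Let $(B_c)_{c\in\Gamma}$ be disjoint sets with union $G$, such that every union of them has rank at most $n$ in $(V,R)$. Number the states of each $B_c$ by integers at most $2^{r+n}$.

Then $\Gamma$ has a labelling by boundedly many labels with the following property. Let $c_1,\dots,c_s$ be distinct, and let $a_i$ be partial tuples over $B_{c_i}$ with disjoint nonempty domains. The $G$-state of $a_1\cup\dots\cup a_s$ is determined by the labels of the $c_i$ and the numbers of the states of the $a_i$.

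*Proof.* Choose a union $U$ of the sets $B_c$ that maximizes $\sum_I\operatorname{rk}R[I,U]$. For each $I$, choose a nonsingular submatrix $M_I$ of $R[I,U]$ of maximum size.

Call $B_c$ *exceptional* if it contains an element occurring in a row or column index of some $M_I$, and *ordinary* otherwise. There are boundedly many exceptional sets. Let $O$ be the complement in $V$ of the union of the ordinary sets, and put $U_0=U\cap O$.

If $B_c$ is ordinary, then $R[I,U_0\cup B_c]$ contains $M_I$ for every $I$. By the choice of $U$, it has the same rank as $M_I$. Writing $\alpha_i$ and $\beta_j$ for the row and column indices of $M_I$, its entries therefore satisfy
$$R(a\cup b)=\sum_{i,j}R(a\cup\beta_j)\,(M_I^{-1})_{ji}\,R(\alpha_i\cup b). \tag{3}$$
All $\alpha_i$ and $\beta_j$ take their values in $O$.

In an $r$-tuple, group the positions with entries outside $O$ according to the ordinary set containing the entry. Call two $r$-tuples *similar* if:

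- they have the same positions in $O$, with the same entries there;
- they have the same groups of positions;
- corresponding groups have the same $(V\setminus O)$-state.

We show by induction on the number of groups that $R$ agrees on similar tuples. With no groups, the tuples are equal. Otherwise choose a group, lying in $B_c$ in the first tuple and in $B_{c'}$ in the second. Apply (3) with $U_0\cup B_c$ and $U_0\cup B_{c'}$ respectively. The set $I$ is the same in both cases. The factors $R(a\cup\beta_j)$ agree, because the chosen groups have the same $(V\setminus O)$-state and all other entries are equal and lie in $O$. The factors $R(\alpha_i\cup b)$ agree by induction.

Give each exceptional index its own label. Label an ordinary index $c$ by the natural map $\mathrm{St}(B_c)\to\mathrm{St}(V\setminus O)$, written in terms of state numbers. There are boundedly many labels.

Consider two partial tuples with the same labels and state numbers. By (S), we may make their exceptional parts equal without changing their $G$-states. Every common completion by elements of $V\setminus G$ then gives similar tuples. So their $G$-states are equal. ∎

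*Proof of Proposition 6.* Treat each relation $R$, of arity $r$, separately. For a node $v$, let $L_v$ be the linear order of the tie classes of its children. For $g\in L_v$, let $G_g$ be the union of the cones of its members, and put
$$S_g^-=\bigcup_{g'<g}G_{g'},\qquad S_g^+=S_g^-\cup G_g .$$
The sets $S_g^\pm$ and $V_v\setminus\{v\}$ are initial. A union of cones within one tie class is a difference of two initial sets. By Proposition 4, all these sets, and all cones, have bounded rank. So they have boundedly many states, which we number.

Let $\bar Q$ record the following bounded amount of information at each node.

- At each member of $g\in L_v$: its label from Lemma 8, and the resulting table for computing $G_g$-states from at most $r$ children.
- Also at each member of $g$: the table (S) for $S_g^-$ and $G_g$, the $S_g^-$-state of the empty tuple, and the map $\mathrm{St}(S_g^+)\to\mathrm{St}(V_v\setminus\{v\})$.
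- Also at each member of $g$: the values at $(g,-)$ and $(g,+)$ of the parameters of Lemma 7. That lemma is applied to the lexicographic order $L_v\times\{-,+\}$ and the natural maps between the sets $\mathrm{St}(S_g^\pm)$.
- At $v$: the table (S) for $V_v\setminus\{v\}$ and $\{v\}$, and the $(V_v\setminus\{v\})$-state of the empty tuple. A partial tuple over $\{v\}$ is specified by its domain.
- At the root: which $V$-states of full tuples belong to $R$.

Given an $r$-tuple, the formula considers its entries and their ancestors, a finite set of nodes. At each such node $v$ it guesses the $V_v$-state of the part of the tuple lying in $V_v$.

It checks the guess at $v$ from the guesses at the children whose cones contain entries. There are at most $r$ such children. The formula first combines their states within each tie class. It then passes through these classes in order, using Lemma 7 between classes and the stored tables at each class. Finally it maps the result into $\mathrm{St}(V_v\setminus\{v\})$ and adds the positions occupied by $v$.

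Each check is a fixed MSO formula. By induction from the bottom, exactly the correct guesses pass. Membership in $R$ is read off at the root. ∎

## 5. Finite seeds

In this section, *definable* means MSO-definable in $\Delta$ without parameters. The pumping rules of [CR] resemble the following standard consequence of composition.

> **Shift rule.** For finitely many MSO formulas, there is a finite partition of $\{0,1\}^*$ into regular classes such that, for $u,u'$ in one class, the map $uz\mapsto u'z$ preserves the truth of these formulas on elements and subsets of $u\Delta$.

To obtain it, classify $u$ by the MSO type, of sufficiently large quantifier rank, of $\Delta\setminus u\Delta$ with the place of attachment marked.

The *meet* of a nonempty set of words is its longest common prefix.

**Lemma 9.** Let $C$ be a definable structure. Let $\mathcal F$ be a definable family of nonempty subsets of its domain, with only finitely many members having any given meet.

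Then $\mathcal F$ is a finite disjoint union of families $\{uZ_i:u\in U_i\}$, where $U_i$ and $Z_i$ are regular and $Z_i$ has meet $\varepsilon$. All members of one such family induce isomorphic substructures of $C$.

*Proof.* Apply the shift rule to the formulas defining $C$ and $\mathcal F$. Choose a word $u$ in each class $U$, and list the finitely many members $uZ$ with meet $u$. Finitely many words distinguish these members, so each is definable and each $Z$ is regular. The shift rule carries this list, with its induced substructures, to every other word of $U$. ∎

A *word* now means a countable linear order labelled by a finite alphabet. A *word term* is built from letters by concatenation, $\omega$-power, reverse $\omega$-power, and dense shuffle of finitely many terms. We also allow a term for the empty word. We use two classical results.

- **Heilbrunner [He]** (see also [LoM]). Suppose a finitely branching ordered tree with labelled leaves has finitely many subtrees up to isomorphism. Then its leaves, read from left to right, form a word denoted by a term.
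- **Thomas [Th].** From a word term one can compute an MSO sentence that characterizes its word up to isomorphism among countable words.

**Lemma 10.** Every definable word $(L,<)$ is denoted by a term.

*Proof.* Assume $L\neq\emptyset$. A *$u$-interval* is a maximal nonempty convex subset of $L$ contained in $u\Delta$. Between two distinct $u$-intervals there is a position outside $u\Delta$. So they give distinct rows in the matrix of $<$ across $u\Delta$. Since $\rho_\Delta(u\Delta)\le1$, Lemma 3 shows that there are finitely many $u$-intervals.

Form an ordered tree whose inner nodes are the pairs $(u,K)$, with $K$ a $u$-interval. The root is $(\varepsilon,L)$. The children of $(u,K)$ are given by the $u0$-intervals and $u1$-intervals inside $K$, together with the leaf $u$ if $u\in K$. They partition $K$ into convex sets, and we order them by $<$. The leaves of this tree, in order, form the given word.

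Apply the shift rule to the formulas defining the word and to the formula "$x$ and $y$ lie in the same $z$-interval". It shows that the tree has finitely many subtrees up to isomorphism. Heilbrunner's theorem applies. ∎

**Proposition 11.** Given a definable arranged tree $T$ with definable unary predicates $\bar Q$, one can compute a sentence $\chi$, in MSO with a finiteness predicate, whose countable models are exactly the copies of $(T,\bar Q)$.

*Proof.* A *scheme* consists of a finite set $\Theta$ of *kinds*, a root kind, and two items for each kind: a $\bar Q$-colour, and a word term whose letters are vectors in $(\mathbb N\cup\{\infty\})^\Theta$.

Suppose the nodes of a coloured arranged tree have been assigned kinds. The *child word* of a node lists the tie classes of its children in order. Each class is labelled by the vector counting its members of each kind. The tree *obeys* the scheme if some assignment gives the root its prescribed kind, and gives every node the colour and child word prescribed for its kind.

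By Thomas's theorem, being an arranged tree that obeys a given scheme is effectively expressible in MSO with finiteness.

Any two countable trees obeying the same scheme are isomorphic. Indeed, for two nodes of the same kind there is a bijection between their children preserving kinds and $\sqsubseteq$. These bijections give an isomorphism, level by level.

It remains to show that $(T,\bar Q)$ obeys some scheme. We can then find one by enumerating schemes and testing each with Rabin's theorem.

First we check that only finitely many cones of $T$ have a given meet $u$. Such a cone either contains $u$ or meets both $u0\Delta$ and its complement. In the second case, being connected in $T$, it contains a node with a $T$-child on the other side of that cut. There are only finitely many such nodes. Otherwise, since each child has a unique parent, $E$ would have an infinite identity submatrix across $u0\Delta$, contrary to Lemma 3. Each node lies in finitely many cones, so the assertion follows.

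By Lemma 9, the coloured subtrees of $T$ have finitely many isomorphism types, and the set of nodes of each type is definable. Take these types as the kinds. An isomorphism of subtrees preserves kinds, so the kind of a node determines its colour and its child word.

Fix a node $v$. The tie classes of its children form a definable family of disjoint sets. Only finitely many have a given meet $u$. At most one contains $u$, and the others give an identity submatrix of the tie relation across $u0\Delta$.

Apply Lemma 9 to this family, with the kinds as predicates. Only finitely many count vectors occur. Choose $z_i\in Z_i$ for each $i$. Then $\bigcup_iU_iz_i$ is a regular set containing one representative of each tie class, and the count vector is constant on each $U_iz_i$. So the child word of $v$ is definable, and Lemma 10 gives a term for it. Doing this for one node of each kind produces a scheme. ∎

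## 6. Proofs of the main results

*Proof of Theorem 1.* Let $A$ be defined in $\Delta$ on the domain $V$.

Let $\Delta^\circ$ be the binary tree regarded as an arranged tree, with siblings tied. Its initial sets are $\emptyset$ and the sets $u0\Delta$, $u1\Delta$ and $u\Delta\setminus\{u\}$. Call these sets, and the whole of $\{0,1\}^*$, *basic*. They all have $\rho_\Delta\le1$.

By Lemma 3 we can compute $k\ge1$ such that, for every basic set $S$ and every $B=\mathcal J(\Delta,\bar P)$ with domain $D$,
$$\rho_A(V\cap S)\le k,\qquad \rho_B(D\cap S)\le k. \tag{4}$$
The bound does not depend on $\bar P$.

Compute $n$ by Theorem 5. From Proposition 6, take $\Phi=\Phi_{\sigma,n}$ and $\Psi=\Phi_{\{E,\sqsubseteq\},n}$. For a set $D$ and parameters $\bar Z$, write $T(D,\bar Z)$ for the restriction of $\Psi(\Delta^\circ,\bar Z)$ to $D$. Adding elements that occur in no tuple does not change ranks. So Proposition 6 gives:

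> **(∗)** If $T'$ is an arranged tree on $D\subseteq\{0,1\}^*$, and $\rho_{T'}(D\cap S)\le n$ for all basic $S$, then $T'=T(D,\bar Z)$ for some $\bar Z$.

Consider the following conditions on parameters $\bar Z,\bar Q$:

1. $T=T(V,\bar Z)$ is an arranged tree.
2. $\Phi(T,\bar Q)=A$.
3. For all $Y\subseteq V$, if $\rho_A(Y)\le k$ then $\rho_T(Y)\le n$.

They are effectively MSO-expressible in $\Delta$, since a rank bound says that no square submatrix of the next size is nonsingular.

They are also satisfiable. Take $T$ from Theorem 5. Property (b) is condition 3. Together with (4) and (∗), it provides $\bar Z$. Property (a) and Proposition 6 provide $\bar Q$.

By the basis theorem, compute regular $\bar Z,\bar Q$ satisfying the three conditions. From now on, $(T,\bar Q)$ is the definable coloured tree they give. Compute its sentence $\chi$ by Proposition 11.

Let $\theta(\bar P)$ say the following, where $B=\mathcal J(\Delta,\bar P)$ has domain $D$:
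$$\exists\bar Z'\,\exists\bar Q'\ \Big[\,(T(D,\bar Z'),\bar Q')\models\chi\ \text{ and }\ \Phi(T(D,\bar Z'),\bar Q')=B\,\Big].$$
The last clause is an equality of relations on the same set $D$. Finiteness is definable in $\Delta$, so $\theta$ is an MSO formula.

If $\theta(\bar P)$ holds, then $(T(D,\bar Z'),\bar Q')\cong(T,\bar Q)$. Applying $\Phi$ gives $B\cong A$.

Conversely, let $f:A\to B$ be any isomorphism. Transport $(T,\bar Q)$ along $f$ to a coloured tree $(T',\bar Q')$ on $D$. It satisfies $\chi$, and $\Phi(T',\bar Q')=B$.

For a basic set $S$, put $Y=f^{-1}(D\cap S)$. By (4), $\rho_A(Y)=\rho_B(D\cap S)\le k$. Condition 3 then gives
$$\rho_{T'}(D\cap S)=\rho_T(Y)\le n .$$
By (∗), $T'=T(D,\bar Z')$ for some $\bar Z'$. Hence $\theta(\bar P)$ holds. ∎

*Proof of Corollary 2.*

(1) If $\mathcal J$ has no parameters, then $\theta$ is a sentence, and Rabin's theorem decides it. A unary automatic presentation becomes injective when we keep the shortest representative of each element. Its relations are then effectively MSO-definable on the branch $0^*$, by describing runs of the automata.

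(2) Every graph in the Caucal hierarchy is effectively MSO-interpretable in a deterministic tree of the hierarchy, and these trees have uniformly decidable MSO theories [CW]. Encode that tree in the usual way as a labelled binary tree $(\Delta,\bar P)$, and decide $\theta(\bar P)$.

(3) Expand the structure by singleton predicates for the entries of the given tuple. Apply Theorem 1 to this expansion and to the original interpretation, with parameters supplying the new predicates. Then $\theta(\{x_1\},\dots,\{x_s\})$ defines the orbit.

Likewise, (1) applied to such expansions decides whether a finite partial map extends to an isomorphism. A back-and-forth search using this test computes an isomorphism. ∎

We claim no elementary bound on the running time. The formula $\theta$ is evaluated in the presenting tree, and we do not prove that $A$ is MSO-axiomatizable in its own signature.
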